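\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\LL{\Lambda}
\def\zz{\zeta}
\def\eps{\varepsilon}

\title[A short proof for slightly supercritical SQG]{A short proof of global regularity for a slightly supercritical surface quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dabkowski, Kiselev and Vicol proved that the critical surface quasi-geostrophic equation remains globally regular when its velocity is roughened by a Fourier multiplier of size $o(\ln\ln|\zz|)$. We give a short proof, which covers multipliers of size $o(\ln|\zz|)$. It consists of one maximum principle for the explicit modulus of continuity $\eps\ln(1+\xi/\delta)$, checked by one estimate that holds at every distance $\xi\geq0$.
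\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The dissipative surface quasi-geostrophic (SQG) equation is
\[
\partial_t\theta+u\cdot\nabla\theta+\LL^\alpha\theta=0,\qquad u=\nabla^\perp\LL^{-1}\theta,\qquad \LL=(-\Delta)^{1/2}.
\]
Its mathematical study goes back to the work of Constantin, Majda and Tabak \cite{CMT} on the inviscid model. At the critical exponent $\alpha=1$, smooth data of any size give global smooth solutions. Kiselev, Nazarov and Volberg \cite{KNV} proved this by exhibiting a conserved modulus of continuity, and Caffarelli and Vasseur \cite{CaV} by De Giorgi iteration. Later proofs use duality \cite{KN} or nonlinear lower bounds for $\LL$ \cite{CoVi,CTV}. The latter approach was recently shortened by Caselli \cite{Cas}.

Dabkowski, Kiselev and Vicol \cite{DKV} went beyond the critical scaling by considering
\begin{align}
&\partial_t\theta+u\cdot\nabla\theta+\LL\theta=0,\qquad \theta(\cdot,0)=\theta_0,\label{eq:1}\\
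&u=U\theta:=\nabla^\perp\LL^{-1}m(\LL)\theta\label{eq:2}
\end{align}
on $\TT^2\times[0,\infty)$, with a symbol $m(\zz)=o(\ln\ln|\zz|)$. Xue and Zheng \cite{XZ} extended their theorem to symbols of roughly logarithmic growth, and a parallel result for weakened dissipation is in \cite{DKSV}. These papers follow the method of \cite{KNV}. Choi \cite{Choi} treated both kinds of logarithmic supercriticality on $\RR^2$ by the method of \cite{CoVi}.

Our purpose is to give a simpler proof of the theorem of \cite{DKV}. Let $m\geq1$ be a smooth radial function on $\RR^2$ with
\begin{equation}\label{eq:growth}
\lim_{|\zz|\to\infty}\frac{m(\zz)}{\ln|\zz|}=0,
\end{equation}
and suppose that for some constant $C_m$,
\begin{equation}\label{eq:HM}
|\zz|^{|\beta|}\,|\partial^\beta m(\zz)|\leq C_m\, m(\zz)\qquad\text{for all }\zz\neq0\text{ and }|\beta|\leq3.
\end{equation}

\begin{theorem}[\bf Global regularity]\label{thm:main}
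Under \eqref{eq:growth} and \eqref{eq:HM}, for every $\theta_0\in C^\infty(\TT^2)$ the problem \eqref{eq:1}--\eqref{eq:2} has exactly one solution $\theta\in C^\infty(\TT^2\times[0,\infty))$. Its gradient is bounded uniformly in time.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{DKV}, where $\ln\ln|\zz|$ appears in \eqref{eq:growth}, four derivatives are required in \eqref{eq:HM}, and $m$ is also assumed to be non-decreasing with $|\zz|m'/m\to0$. The passage from $\ln\ln$ to $\ln$ is due to \cite{XZ}. Our contribution is the proof.
\end{remark}

The arguments of \cite{KNV,DKV,DKSV} use a piecewise defined modulus $\omega$ with $\omega''(0+)=-\infty$. They bound the drift and the dissipation by integrals of $\omega$, and compare these integrals separately at small and at large distances. The arguments of \cite{CoVi,CTV,Choi,Cas} have two stages: a weak form of continuity is propagated first, and a second maximum principle upgrades it to a gradient bound.

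We obtain the gradient bound in one stage and with no division into ranges of distances. Suppose that a difference quotient $g$ of $\theta$, with step $\xi\geq0$, touches the barrier given by $\omega(\xi)=\eps\ln(1+\xi/\delta)$ at a point $x$. Then $x$ is a maximum of $g$, so $\LL g(x)$ is the integral of a non-negative function, and it controls the high frequencies of both $g$ and $Ug$ at $x$. The low frequencies of both are controlled by a small multiple of $g(x)$ itself, and can be absorbed. What remains is a linear inequality between the drift $Ug(x)$ and the dissipation $\LL g(x)$, stated in Lemma~\ref{lem:key}. The logarithm is chosen so that $\omega'(\xi)$ cancels the factor $\delta+\xi$ in that inequality.

Several ingredients are borrowed. The breakthrough argument is from \cite{KNV}, and the idea of paying for the growth of $m$ with the growth of $\omega$ is from \cite{DKV}. Kiselev \cite{K} absorbed part of the drift into the dissipation at a breakthrough point; see also \cite{DKSV}. Lower bounds for $\LL g$ at a maximum of a derivative $g$, and the control of the small scales of the velocity by the dissipation, appear in \cite{CoVi}, and \cite{CTV} applies such bounds to finite differences. For $m\equiv1$, Caselli \cite{Cas} derives both kinds of estimate from a single formula. Adding unit directions along the diagonal is a standard device in two-point maximum principles; compare \cite{AC}.

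The proof is complete as given. It includes the local theory, and quotes only the integral formula for $\LL$ and a classical commutator inequality.

\section{Preliminaries}\label{sec:prelim}

We regard functions on $\TT^2=\RR^2/(2\pi\ZZ)^2$ as periodic functions on $\RR^2$, and $U$ vanishes on constants. Until the Appendix, $C$ denotes constants that depend only on $C_m$. For smooth periodic $g$ one has (see \cite{CC,CTV})
\begin{equation}\label{eq:Lambda}
\LL g(x)=\frac1{2\pi}\,P.V.\int_{\RR^2}\frac{g(x)-g(x-y)}{|y|^3}\,dy.
\end{equation}
The following proposition is a routine energy estimate, which we carry out in the Appendix.

\begin{proposition}[\bf Local existence and continuation]\label{prop:local}
For $\theta_0\in C^\infty(\TT^2)$, the problem \eqref{eq:1}--\eqref{eq:2} has a unique smooth solution on a maximal interval $[0,T_*)$. If $\nabla\theta$ is bounded on $\TT^2\times[0,T_*)$, then $T_*=\infty$.
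\end{proposition}

To treat increments and derivatives together, for $e\in\Sph^1$ and $\xi\geq0$ we put
\[
D_{e,\xi}f(x)=\int_0^1e\cdot\nabla f(x+s\xi e)\,ds .
\]
This equals $(f(x+\xi e)-f(x))/\xi$ if $\xi>0$, and $e\cdot\nabla f(x)$ if $\xi=0$. The operator $D_{e,\xi}$ commutes with Fourier multipliers, and $D_{e,\xi}f$ has mean zero.

\begin{definition}[\bf Modulus of continuity]\label{def:moc}
In this paper a modulus is a smooth, increasing, concave, unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. Set $q(\xi)=\omega(\xi)/\xi$ for $\xi>0$ and $q(0)=\omega'(0)$. A smooth periodic function $f$ obeys $\omega$ if
\[
D_{e,\xi}f(x)<q(\xi)\qquad\text{for all }x\in\TT^2,\ e\in\Sph^1,\ \xi\geq0.
\]
\end{definition}

The function $q$ is continuous and non-increasing, and $q\geq\omega'$. If $f$ obeys $\omega$, the case $\xi=0$ gives $\|\nabla f\|_{L^\infty}<\omega'(0)$.

\begin{lemma}[\bf Breakthrough scenario]\label{lem:break}
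Let $\theta$ be a smooth solution on $[0,T]$ that obeys $\omega$ at time $0$ but not at time $T$. Then there are $t_1\in(0,T]$, $x$, $e$ and $\xi\geq0$ such that $f=\theta(\cdot,t_1)$ and $g=D_{e,\xi}f$ satisfy
\begin{equation}\label{eq:touch}
|f(y)-f(z)|\leq\omega(|y-z|)\ \text{ for all }y,z\in\RR^2,\qquad g(x)=\max g=q(\xi),
\end{equation}
and
\begin{equation}\label{eq:break}
\LL g(x)\leq\omega'(\xi)\,|Ug(x)|.
\end{equation}
\end{lemma}

\begin{proof}
Consider the set of $(x,e,\xi,t)$, with $t\leq T$, at which $D_{e,\xi}\theta(x,t)\geq q(\xi)$. It is closed and non-empty. It is compact, because $\omega(\xi)\leq2\sup|\theta|$ on it. Pick a point of this set with the smallest time $t_1$. Then $t_1>0$ and $\theta$ obeys $\omega$ before $t_1$. Hence \eqref{eq:touch} holds, and $\partial_tD_{e,\xi}\theta(x,t_1)\geq0$.

We claim that
\[
D_{e,\xi}(Uf\cdot\nabla f)(x)=\omega'(\xi)\,e\cdot Ug(x).
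\]
If $\xi>0$, the function $f(y)-f(z)-\omega(|y-z|)$ is maximal at $(y,z)=(x+\xi e,x)$. Thus $\nabla f(x+\xi e)=\nabla f(x)=\omega'(\xi)e$, which gives the claim. If $\xi=0$, the left side is $Uf\cdot\nabla g+Ug\cdot\nabla f$ at $x$. Here $\nabla g(x)=0$, and $\nabla f(x)=\omega'(0)e$ since $|\nabla f|\leq\omega'(0)=e\cdot\nabla f(x)$. So the claim holds again. Applying $D_{e,\xi}$ to \eqref{eq:1}, we conclude that
\[
0\leq\partial_tD_{e,\xi}\theta(x,t_1)=-\omega'(\xi)\,e\cdot Ug(x)-\LL g(x).\qedhere
\]
\end{proof}

The growth of $m$ enters through one quantity. We shall use that $1+\ln r\leq2\sqrt r$ for $r\geq1$.

\begin{lemma}[\bf Size of $\boldsymbol m$ at scale $\boldsymbol\delta$]\label{lem:M}
For $\delta>0$ let
\[
M=M(\delta)=\sup_{\zz\in\RR^2}\frac{m(\zz)}{(1+\delta|\zz|)^{1/2}}.
\]
Then $1\leq M(\delta)<\infty$, and $M(\delta)/\ln(1/\delta)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
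We have $M\geq m(0)\geq1$. Given $\eta>0$, condition \eqref{eq:growth} yields $m(\zz)\leq C_\eta+\eta\ln(1+|\zz|)$. For $\delta\leq1$,
\[
\ln(1+|\zz|)\leq\ln(1/\delta)+\ln(1+\delta|\zz|)\leq\ln(1/\delta)+2(1+\delta|\zz|)^{1/2}.
\]
Therefore $M(\delta)\leq C_\eta+2\eta+\eta\ln(1/\delta)$. For $\delta>1$ we have $M(\delta)\leq M(1)$.
\end{proof}

Fix a smooth radial $\chi\geq0$, supported in $\{1/2\leq|\zz|\leq2\}$, with $\sum_{j\in\ZZ}\chi(2^j\zz)=1$ for $\zz\neq0$. Given $\delta>0$, we combine the identity and the velocity into one $\RR^3$-valued operator on functions of mean zero:
\[
Sg=\big(g,\ M^{-1}Ug\big),\qquad\text{with symbol}\quad\sigma(\zz)=\big(1,\ M^{-1}i\zz^\perp|\zz|^{-1}m(\zz)\big).
\]
For $\rho>0$, let $S_\rho$ be the multiplier with symbol $\sigma(\zz)\chi(\rho\zz)$. If $g$ is smooth and has mean zero, then $Sg=\sum_{j\in\ZZ}S_{2^j\ell}\,g$ for every $\ell>0$, with uniform convergence.

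\begin{lemma}[\bf Kernel estimate]\label{lem:kernel}
We have $S_\rho f(x)=\int_{\RR^2}k_\rho(y)f(x-\rho y)\,dy$, where $k_\rho$ is a Schwartz function with integral zero and
\begin{equation}\label{eq:kernel}
|k_\rho(y)|+|\nabla k_\rho(y)|\leq C\,\frac{(1+\delta/\rho)^{1/2}}{(1+|y|)^3}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $k_\rho$ is $\sigma(\zz/\rho)\chi(\zz)$, which is smooth and supported in $\{1/2\leq|\zz|\leq2\}$. By \eqref{eq:HM} and the definition of $M$, its derivatives of order at most three are bounded by $C(1+\delta/\rho)^{1/2}$. The same is true after multiplication by $i\zz$. Integrating by parts up to three times in the inversion formula gives \eqref{eq:kernel}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The family of moduli}
For $\delta>0$ define
\begin{equation}\label{eq:omega}
\omega(\xi)=\eps\ln\Big(1+\frac\xi\delta\Big),\qquad\eps=\frac{\kappa}{M(\delta)},\qquad\text{so that}\quad\omega'(\xi)=\frac{\eps}{\delta+\xi}.
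\end{equation}
The constant $\kappa>0$ will be fixed in Section~\ref{sec:cons} in terms of $C_m$ alone.

\subsection{The initial data}\label{sec:data}
Choose numbers $L>\|\nabla\theta_0\|_{L^\infty}$ and $H>2\|\theta_0\|_{L^\infty}$, and put $a=H/L$. Then $\theta_0$ obeys $\omega$ as soon as $\omega(a)\geq H$. Indeed, in that case $q(\xi)\geq q(a)\geq L$ for $\xi\leq a$, and $\omega(\xi)\geq H$ for $\xi\geq a$. By Lemma~\ref{lem:M},
\[
\omega(a)=\kappa\,\frac{\ln(1+a/\delta)}{M(\delta)}\to\infty\qquad\text{as }\delta\to0.
\]
So, for any $\kappa>0$, the function $\theta_0$ obeys $\omega$ when $\delta$ is small enough.

\subsection{Conservation of the modulus}\label{sec:cons}

\begin{lemma}[\bf The dissipation dominates the drift]\label{lem:key}
There is a constant $A>0$, depending only on $C_m$, with the following property. If $\omega$ is given by \eqref{eq:omega}, and a smooth periodic $f$ and $g=D_{e,\xi}f$ satisfy \eqref{eq:touch}, then
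\[
|Ug(x)|<AM(\delta+\xi)\,\LL g(x).
\]
\end{lemma}

\begin{proof}
Write $\ell=\delta+\xi$ and $q=q(\xi)$. We estimate $S_\rho g(x)$ at the scales $\rho=2^j\ell$ in two ways. Note that $\delta/\rho\leq2^{-j}$.

First, $k_\rho$ has integral zero and $x$ is a maximum of $g$. Hence \eqref{eq:kernel} and \eqref{eq:Lambda} give, for all $j\in\ZZ$,
\begin{equation}\label{eq:small}
|S_\rho g(x)|\leq C(1+2^{-j/2})\int_{\RR^2}\frac{g(x)-g(x-\rho y)}{|y|^3}\,dy\leq C(2^j+2^{j/2})\,\ell\,\LL g(x).
\end{equation}

Second, since $\omega(\xi)=\xi q\leq\ell q$ and $\eps=\ell\omega'(\xi)\leq\ell q$, for all $s\geq0$ we have
\[
\omega(s)\leq\omega(\xi+s)=\omega(\xi)+\eps\ln(1+s/\ell)\leq2\ell q\,(1+s/\ell)^{1/2}.
\]
Now $S_\rho g=D_{e,\xi}S_\rho f$ is an average of values of $e\cdot\nabla S_\rho f$, and
\[
\nabla S_\rho f(z)=\frac1\rho\int_{\RR^2}\nabla k_\rho(y)\big(f(z-\rho y)-f(z)\big)\,dy.
\]
Hence \eqref{eq:kernel} and \eqref{eq:touch} give, for $j\geq0$,
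\begin{equation}\label{eq:large}
|S_\rho g(x)|\leq\frac C\rho\int_{\RR^2}\frac{\omega(\rho|y|)}{(1+|y|)^3}\,dy\leq C2^{-j}q\int_{\RR^2}\frac{(1+2^j|y|)^{1/2}}{(1+|y|)^3}\,dy\leq C2^{-j/2}q.
\end{equation}

Let $N\geq0$ be an integer. Summing \eqref{eq:small} over $j<N$ and \eqref{eq:large} over $j\geq N$, we find
\[
|Sg(x)|\leq C_02^N\ell\,\LL g(x)+C_02^{-N/2}q,
\]
where $C_0$ depends only on $C_m$. But $q=g(x)$ is the first component of $Sg(x)$. If we fix $N$ with $C_02^{-N/2}\leq1/2$, the last term is therefore at most $|Sg(x)|/2$. Since $q>0$, it follows that
\[
M^{-1}|Ug(x)|<|Sg(x)|\leq2^{N+1}C_0\,\ell\,\LL g(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=1/A$, and then choose $\delta$ as in Section~\ref{sec:data}, so that $\theta_0$ obeys $\omega$. Suppose that the solution of Proposition~\ref{prop:local} fails to obey $\omega$ at some time $T<T_*$. Lemmas~\ref{lem:break} and~\ref{lem:key} then give
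\[
\LL g(x)\leq\frac{\eps}{\delta+\xi}\,|Ug(x)|<\eps AM\,\LL g(x)=\LL g(x),
\]
a contradiction. So $\|\nabla\theta(\cdot,t)\|_{L^\infty}<\omega'(0)=\eps/\delta$ for all $t<T_*$, and $T_*=\infty$ by Proposition~\ref{prop:local}.
\end{proof}

\begin{remark}
For the critical equation, $m\equiv1$, we have $M=1$ and may take $\delta=a/(\exp(AH)-1)$. Then $\eps/\delta\leq L\exp(AH)$, and therefore
\[
\|\nabla\theta(\cdot,t)\|_{L^\infty}\leq\|\nabla\theta_0\|_{L^\infty}\exp\big(2A\|\theta_0\|_{L^\infty}\big).
\]
The corresponding bound in \cite{KNV} is doubly exponential. The bound in \cite{Choi}, on $\RR^2$, has the factor $\exp(C\|\theta_0\|_{L^\infty}^\gamma)$ for any $\gamma>1$.
\end{remark}

\section{Appendix}\label{sec:app}

Here we prove Proposition~\ref{prop:local}, and constants may depend on $m$. We use the classical inequality (see the appendix of \cite{KM})
\begin{equation}\label{eq:moser}
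\|\partial^\beta(vw)-v\,\partial^\beta w\|_{L^2}\leq C_s\big(\|\nabla v\|_{L^\infty}\|w\|_{H^{s-1}}+\|w\|_{L^\infty}\|v\|_{H^s}\big),
\end{equation}
valid for smooth $v,w$ on $\TT^2$ and $|\beta|=s\geq1$.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The mean of $\theta$ is conserved and does not affect $u$, so we assume that it is zero. Write $\|f\|_s=\|\LL^sf\|_{L^2}$. Since $M(1)<\infty$, we have $\|Uf\|_s\leq C\|f\|_{s+1/2}$. For an integer $s\geq1$, differentiate \eqref{eq:1} $s$ times and use $\nabla\cdot u=0$ and \eqref{eq:moser}. This gives
\[
\frac12\frac d{dt}\|\theta\|_s^2+\|\theta\|_{s+1/2}^2\leq C_s\big(\|\nabla u\|_{L^\infty}\|\theta\|_s+\|\nabla\theta\|_{L^\infty}\|\theta\|_{s+1/2}\big)\|\theta\|_s ,
\]
and so, by Young's inequality,
\begin{equation}\label{eq:energy}
\frac d{dt}\|\theta\|_s^2+\|\theta\|_{s+1/2}^2\leq C_s\big(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}^2\big)\|\theta\|_s^2.
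\end{equation}

\emph{Existence.} The Fourier--Galerkin approximations also satisfy \eqref{eq:energy}, and $\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\leq C\|\theta\|_4$. Taking $s=4$, we see that they are uniformly bounded in $H^4$ on a time interval whose length depends only on an upper bound for $\|\theta_0\|_4$. By \eqref{eq:energy} and Gr\"onwall's inequality, they are uniformly bounded in every $H^s$ on the same interval. The equation then bounds their time derivatives, and the Arzel\`a--Ascoli theorem yields a smooth solution.

\emph{Uniqueness.} The difference $w=\theta-\tilde\theta$ of two smooth solutions satisfies $\partial_tw+u\cdot\nabla w+\LL w=-Uw\cdot\nabla\tilde\theta$. Hence
\[
\frac d{dt}\|w\|_0^2\leq-2\|w\|_{1/2}^2+C\|\nabla\tilde\theta\|_{L^\infty}\|w\|_{1/2}\|w\|_0\leq C\|\nabla\tilde\theta\|_{L^\infty}^2\|w\|_0^2,
\]
and $w=0$ if it vanishes initially.

\emph{Continuation.} Suppose that $|\nabla\theta|\leq B$ on $\TT^2\times[0,T_*)$, with $B\geq1$. By the two previous steps, it is enough to bound $X=\|\theta\|_4$ on $[0,T_*)$. Write $u=\sum_{j\geq0}u_j$, where $\widehat{u_j}(\zz)=\chi(2^{-j}\zz)\widehat u(\zz)$. Then
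\[
\|\nabla u_j\|_{L^\infty}\leq C\min\big\{2^{j/2}B,\ 2^{-3j/2}X\big\}.
\]
The first bound follows from Lemma~\ref{lem:kernel} with $\delta=1$ and $\rho=2^{-j}$. The second follows from the Cauchy--Schwarz inequality over the $O(4^j)$ Fourier modes of $u_j$. Splitting the sum at $2^j=(1+X)^{1/2}$, we get $\|\nabla u\|_{L^\infty}\leq CB(1+X)^{1/4}$. Also, by interpolation,
\[
X^{7/3}\leq\|\theta\|_1^{1/3}\|\theta\|_{9/2}^2\leq(2\pi B)^{1/3}\|\theta\|_{9/2}^2 .
\]
Thus \eqref{eq:energy} with $s=4$ gives
\[
\frac d{dt}X^2\leq CB^2(1+X)^{9/4}-(2\pi B)^{-1/3}X^{7/3}.
\]
Since $9/4<7/3$, the right side is negative for large $X$, and $X$ is bounded.
\end{proof}

\end{document}
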